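# Lifetime of cold clouds in a thermally bistable compressible gas, with and without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar cold clouds in a heated, radiatively cooled, compressible gas. Yatou and Toh found numerically that such clouds survive very long, and they attributed this to viscosity. For their equations, with inertia and sound waves retained, we prove that arrays of wide clouds are nonlinearly metastable, and we derive the motion of the fronts with an error bound. The lifetime of the smallest cloud is exponential in its width, with an explicit prefactor. The proof is uniform in the Prandtl number Pr and includes the inviscid gas. Viscosity multiplies the asymptotic lifetime by $1+16\,\mathrm{Pr}/(75\,\mathrm{Ep}^2)$, where Ep is the ratio of the thermal time to the acoustic time. At the parameters of the simulations this factor is 1.00002.

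## 1. Introduction

Fronts and pulses often govern the late evolution of a dissipative system, because they remain after everything else has relaxed. When they interact only through their tails, an evolving state can look stationary for an exponentially long time. For the scalar bistable reaction–diffusion equation this was proved by Carr and Pego [1] and by Fusco and Hale [2].

In this paper we establish such a description for a compressible gas with radiative heating and cooling. This gas separates into a cold and a warm phase [3,4], and it is used to model small cold interstellar clouds [5].

The question we address is how much viscosity contributes to the survival of a cloud. Yatou and Toh [6] observed long-lived clouds in one-dimensional simulations, together with a close balance between the viscous force and the pressure gradient. They concluded that this balance suppresses evaporation, a suggestion taken up in later work [7]. Their lifetimes came from fits to individual runs. For the same equations we prove that the smallest cloud, of width $\ell_0$ in Field lengths, has lifetime

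$$
t_*\simeq\frac{5(2+\sqrt2)}{96}\,\mathrm{Ep}\left(1+\frac{16\,\mathrm{Pr}}{75\,\mathrm{Ep}^2}\right)\mathcal I\,e^{\sqrt2\,\ell_0},\tag{1}
$$

where $\mathcal I$ is an explicit factor of order one. The long lifetime is therefore present without viscosity.

We briefly recall the theory of these fronts. Zel'dovich and Pikel'ner [8] found the single front, which rests only at the saturation pressure. Elphick, Regev and Shaviv [9] obtained the interaction of fronts at fixed pressure. Aranson, Meerson and Sasorov [10] showed that confinement feeds back on the pressure and sustains patterns. Fetsch and Fisch [11] combined front interaction with this feedback, and theirs is the closest description to ours. These works use asymptotic approximations in which the pressure is spatially uniform. The interaction and feedback terms of our front law are of the form known from them, and constrained layer equations of this type also occur in phase separation [12]. Slow motion of a shock layer in an isentropic gas is considered in [13].

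What we add is a proof for the full gas equations, the viscous drag on a front, and the resulting formula (1). The main obstacle is that the equations have no known Lyapunov functional. A front exchanges energy with sound waves, and one must exclude an oscillatory instability, even when there is no viscous damping.

Section 2 gives the equations, and Sec. 3 constructs nearly stationary arrays of clouds. Section 4 states the front law and deduces the lifetime. Section 5 proves the front law. Section 6 compares the results with [6] and states their limits.

## 2. Governing equations

We use the nondimensional planar equations of [6], with $\gamma=5/3$ and the heating-cooling function chosen there. In the mass coordinate $m$, the specific volume $v$, velocity $u$ and temperature $T$ satisfy

$$
\begin{aligned}
&v_t=u_m,\qquad u_t+P_m=\nu\,(u_m/v)_m,\qquad P=T/v,\\
&c_vT_t+Pu_m=\varepsilon\left[(T_m/v)_m+vF\right]+\nu u_m^2/v,\\
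&F=f(T)-\ln P,\qquad f(T)=(T-1)-2(T-1)^3 .
\end{aligned}\tag{2}
$$

Here $c_v=3/2$, $c_p=5/2$, $\varepsilon=1/\mathrm{Ep}$ and $\nu=8\,\mathrm{Pr}/(15\,\mathrm{Ep})$. Throughout we assume

$$
\mathrm{Ep}\ge50,\qquad 0\le \mathrm{Pr}\le \mathrm{Ep}^2,\tag{3}
$$

so that $\nu\varepsilon\le8/15$. The simulations of [6] used $\mathrm{Ep}=100$ and $\mathrm{Pr}=1$.

The box is periodic, with total mass $M$. The volume $\int v\,dm$ and the momentum are conserved, and we choose the frame in which $\int u\,dm=0$.

We use the local theory of symmetric hyperbolic–parabolic systems [14], which covers both $\nu>0$ and $\nu=0$. Smooth data have a unique smooth solution, and it continues while its $H^2$ norm is bounded and $v,T$ stay away from zero.

Positive constants $c,C$ may depend on Ep and on the number $n$ of clouds. They do not depend on Pr, on $M$, or on the positions of the clouds.

## 3. Nearly stationary arrays of clouds

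### 3.1 Single front

At $P=1$ the stable phases have temperatures $T_c=1-1/\sqrt2$ and $T_w=1+1/\sqrt2$. Put $W(T)=\frac12(T-T_c)^2(T-T_w)^2$, so that $W_T=-f$. The stationary front is

$$
\Theta=1+\tfrac1{\sqrt2}\tanh(x/\sqrt2).
$$

We regard it as a function of $m$ through $dx=\Theta\,dm$, with $\Theta(0)=1$. Its slope $\eta=\Theta_x=\partial_m\ln\Theta=(\Theta-T_c)(T_w-\Theta)$ satisfies

$$
\int\eta\,dx=\sqrt2,\quad \int\eta^2dx=\frac{\sqrt2}{3},\quad \int\eta\,dm=2\ln(1+\sqrt2),\quad \eta\le\frac12,\quad \frac\eta\Theta\le2-\sqrt2.\tag{4}
$$

### 3.2 Several clouds

Take front positions $\mathbf m=(m_1<\dots<m_{2n})$, extended by $m_{j+2n}=m_j+M$. Put $\sigma_j=(-1)^j$ and $\Theta_j(m)=\Theta(\sigma_j(m-m_j))$, and define

$$
\bar T=T_w+\sum_{k\in\mathbb Z}\left(\Theta_{2k-1}+\Theta_{2k}-T_c-T_w\right).
$$

Layer $i$ is the interval $(m_i,m_{i+1})$, of mass $\mu_i$. It is a cloud ($T_i=T_c$) for odd $i$, and warm ($T_i=T_w$) for even $i$. We define its width $\ell_i$, and related quantities, by

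$$
\ell_i=2\int_0^{\mu_i/2}\Theta(\sigma_im)\,dm,\qquad \alpha_i=8e^{-\sqrt2\ell_i},\qquad \ell=\min_i\ell_i,\qquad \beta=e^{-\sqrt2\ell}.
$$

Thus $\ell_i=T_i\mu_i+O(1)$ and $d\ell_i/d\mu_i=T_i+O(\beta^{1/2})$.

From now on $dx=\bar T\,dm$, and a prime denotes $\bar T^{-1}\partial_m$. The state $(v,u,T)=(\bar T,0,\bar T)$ fails to be stationary only through the residual $r=\bar T''+f(\bar T)$.

**Lemma 1.** For large $\ell$, both $r$ and $r'$ are $O(\beta)$. On the cell $J_j$ between the mass midpoints of layers $j-1$ and $j$,

$$
\int_{J_j}r\,\bar T'\,dx=\alpha_{j-1}-\alpha_j+O(\beta^{3/2}).\tag{5}
$$

Moreover $\int\bar T\,dm=\text{const}-\sqrt2\sum_j\sigma_jm_j$, where sums over $j$ run over one period.

*Proof.* In layer $i$ we have $\bar T=T_i+a_1+a_2+O(\beta)$, where $a_1,a_2$ are the tails of the two adjacent fronts. They decay in $m$ at rate $\sqrt2T_i$, so products of $a_1$ and $a_2$, or of their derivatives, are $O(\beta)$. Each of $T_i$, $T_i+a_1$ and $T_i+a_2$ solves $T^{-1}(T_m/T)_m+f(T)=0$. This gives the bound on $r$ and $r'$.

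Next, $r\bar T'=(\bar T'^2/2-W(\bar T))'$. At the midpoint of layer $i$ we have $\bar T'=O(\beta)$ and $|\bar T-T_i|=2\sqrt2e^{-\ell_i/\sqrt2}+O(\beta)$. Hence $W(\bar T)=\alpha_i+O(\beta^{3/2})$ there, which proves (5). The last claim follows by differentiating in $m_j$. ∎

We measure a solution against the array $\mathbf m$ by

$$
U[\mathbf m]=(w,u,\varphi),\qquad w=v/\bar T-1,\qquad \varphi=T/\bar T-1 .
$$

## 4. Relaxation process of the clouds

Define the drag coefficient and the pressure feedback by

$$
D=\frac{\sqrt2}{3}\left(c_p\mathrm{Ep}+\nu\right),\qquad \Lambda=\frac1n\Big(\sum_{i\ \rm odd}\alpha_i-\sum_{i\ \rm even}\alpha_i\Big).
$$

**Theorem 1 (front law).** Assume (3). There are $K$ and $M_0$, depending only on Ep and $n$, with the following property. Let $M\ge M_0$ and $\ell(\mathbf m^0)\ge2K\ln M$, and let smooth initial data satisfy $d_0=\|U[\mathbf m^0]\|_{H^2}\le M^{-K}$.

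Then the solution of (2) exists on an interval $[0,t_e)$, and there is a Lipschitz curve $\mathbf m(t)$ with $|\mathbf m(0)-\mathbf m^0|\le1/M$ such that

$$
\|U[\mathbf m(t)]\|_{H^2}\le M^{K/2}\left(d_0e^{-t/M^{29}}+\beta(t)\right),\tag{6}
$$

$$
\left|D\dot m_j-\left(\alpha_j-\alpha_{j-1}+\sigma_j\Lambda\right)\right|\le\beta/M\quad\text{for almost every }t.\tag{7}
$$

The total cold mass $\sum_j\sigma_jm_j(t)$ is constant. Either $t_e=\infty$, or $\ell(\mathbf m(t_e))=K\ln M$.

For $n=1$ both layers keep their masses, so a single confined cloud persists forever. For $n\ge2$ the small clouds lose mass to the large ones.

**Theorem 2 (lifetime).** In Theorem 1 let $n\ge2$. Suppose that initially cloud 1 has width $\ell_0$, the other clouds have widths $\ell_i^0\ge\ell_0+1$, and the warm layers have widths at least $7\ell_0$. Let $t_*$ be the time at which $\ell_1=\ell_0/2$.

As $M\to\infty$, the ratio of the two sides of (1) tends to 1, uniformly in the data and in Pr. The factor in (1) is

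$$
\mathcal I=\int_0^1\prod_{i\ \rm odd}\left(1-\xi\,e^{-\sqrt2(\ell_i^0-\ell_0)}\right)^{-1/n}d\xi,\qquad \ell_1^0=\ell_0 .
$$

If the other clouds are much wider than cloud 1, then $\mathcal I\to n/(n-1)$.

*Proof.* We work while $\ell_1\ge\ell_0/2$, the other clouds exceed $\ell_1$ by at least $0.99$, and the warm widths are at least $2\ell_0$. Let $\bar\alpha$ be the mean of $\alpha_i$ over the clouds. The warm $\alpha_i$ are negligible, and (7) gives for each cloud

$$
D\dot\ell_i=2T_c(\bar\alpha-\alpha_i)+O(\beta/M).\tag{8}
$$

For the other clouds $\alpha_i\le\alpha_1/4$, so $\bar\alpha\le5\alpha_1/8$. Hence $\ell_1$ decreases and each difference $\ell_i-\ell_1$ increases.

A warm layer satisfies $D\dot\ell_i\ge-2T_w\bar\alpha-O(\beta/M)$. It therefore shrinks at most $\frac53T_w/T_c+o(1)<10$ times as fast as cloud 1, and it loses less than $5\ell_0$. The working assumptions thus hold until $t_*$.

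Put $Y_i=e^{\sqrt2\ell_i}$ and $\omega=48T_c/(c_p\mathrm{Ep}+\nu)$. Without its error term, (8) reads

$$
\dot Y_i=\omega\Big(\frac{Y_i}{n}\sum_{k\ \rm odd}Y_k^{-1}-1\Big).
$$

Substitution shows that the solution is

$$
Y_i=\Omega(\xi)\,(Y_i^0-\xi Y_1^0),\qquad \Omega=\prod_{i\ \rm odd}(1-\xi Y_1^0/Y_i^0)^{-1/n},\qquad \omega\,dt=Y_1^0\,\Omega\,d\xi .
$$

It reaches $Y_1=0$ at time $Y_1^0\mathcal I/\omega$, which is the right side of (1).

To restore the error, fix $L$ and use the variables $Y_1^0/Y_i$ and the time $t/Y_1^0$. Until $\ell_1=\ell_0-L$, both stay in a bounded set, and the error in the equations is $O(1/M)$. Continuous dependence gives convergence on that stage. Afterwards $\dot Y_1\le-\omega/4$, so the remaining time is at most $CY_1^0e^{-\sqrt2L}$. Let $M\to\infty$ and then $L\to\infty$. ∎

## 5. Persistence of the clouds with and without viscosity

We now prove Theorem 1. Fix an array with $\ell\ge K\ln M-1$. We write $\langle y_1,y_2\rangle=\int y_1\bar y_2\,dx$, with norm $\|\cdot\|$, and $\|y\|_T^2=\int\bar T|y|^2dx$.

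The constant $K$ is chosen last, and no other constant depends on it. Fixed powers of $M$ can therefore be absorbed in $O(e^{-c\ell})$. The symbol $o(1)$ refers to $M\to\infty$.

### 5.1 Linearized equations

Introduce the linearized pressure, entropy and total normal stress:

$$
p=\varphi-w,\qquad s=c_v\varphi+w=c_pw+c_vp,\qquad G=p-\nu u'.
$$

Equations (2) become

$$
s_t=\varepsilon(-A\varphi-p+Bp+r)+N_1,\qquad w_t=u',\qquad u_t=-\bar TG'+N_3,\tag{9}
$$

where

$$
Ay=-(\bar Ty')'+Vy,\qquad V=-(Tf)_T\big|_{\bar T},\qquad By=(\bar T'y)'-f(\bar T)y .
$$

For small $U$ we have $\|N_1\|+\|N_3\|\le C\|U\|_{H^2}^2$ and $\int N_3\,dm=0$. Also $V\le2T_w+o(1)$.

Put $\eta_j=\partial_m\ln\Theta_j$ and $\kappa_j=-2\sigma_j(\Theta_j-1)$. Let $\psi_j$ be $\eta_j$ times a smooth cutoff that is supported in $|m-m_j|\le\ell/8$ and equals 1 on $|m-m_j|\le\ell/16$. These supports are disjoint. Let $\Pi$ be the orthogonal projection onto the span of the $\psi_j$, and define

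$$
\mathcal A=\frac1{c_p}(1-\Pi)A(1-\Pi),\qquad B_0q=(1-\Pi)\sum_j\left[(\psi_jq)'+\kappa_j\psi_jq\right],
$$

$$
\|q\|_*^2=1.48\sum_j\int|\psi_j||q|^2dx .
$$

**Lemma 2.** For large $M$ we have $\mathcal A\ge0$. With $|y|_{\mathcal A}=\langle\mathcal Ay,y\rangle^{1/2}$,

$$
\|(A-c_p\mathcal A)y\|+\|(B-B_0)y\|\le Ce^{-c\ell}\|y\|_{H^1},\tag{10}
$$

$$
c\|(1-\Pi)y\|_{H^1}\le|y|_{\mathcal A}\le0.64\|y'\|_T+1.2\|y\|,\tag{11}
$$

$$
|\langle B_0q,y\rangle|\le\|q\|_*|y|_{\mathcal A},\tag{12}
$$

$$
\|y\|_*^2\le\tfrac34\|y\|^2,\qquad \|y\|_*^2\le\tfrac12\|\Pi y\|^2+2\|y'\|_T^2 .\tag{13}
$$

*Proof.* For a single front, direct calculation gives

$$
\eta_j'=\kappa_j\eta_j=-f(\Theta_j),\qquad V=(\Theta_j\kappa_j)'+\Theta_j\kappa_j^2 .
$$

Therefore $\langle Ay,y\rangle=\int\Theta_j|y'-\kappa_jy|^2dx$ for that front. Its operator is nonnegative, with kernel spanned by $\eta_j$. Its essential spectrum starts at $2T_c>0$, so it has a spectral gap.

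For the array, these identities hold up to $O(e^{-c\ell})$ at mass distance at least $\ell/8$ from the other fronts. In particular $A\psi_j$ and $\psi_j'-\kappa_j\psi_j$ are $O(e^{-c\ell})$, and so are $\bar T'-\sum\psi_j$ and $f(\bar T)+\sum\kappa_j\psi_j$. This proves (10). The upper bound in (11) follows from $c_p^{-1/2}<0.64$ and $(2T_w/c_p)^{1/2}<1.2$.

Choose a partition $\sum\chi_j^2=1$ with $|\chi_j'|\le C/\ell$, such that $\chi_j=1$ on $|m-m_j|\le\ell/8$. The standard localization formula gives

$$
\langle Ay,y\rangle=\sum_j\langle A\chi_jy,\chi_jy\rangle+o(1)\|y\|^2 .
$$

If $\Pi y=0$, then $\chi_jy$ is orthogonal to $\eta_j$ up to $O(e^{-c\ell})\|y\|$. The gap gives $\langle Ay,y\rangle\ge c\|y\|^2$, and hence the lower bound in (11). It follows also that

$$
\sum_j\int_{\operatorname{supp}\psi_j}\bar T|y'-\kappa_jy|^2dx\le(c_p+o(1))|y|_{\mathcal A}^2 .
$$

It suffices to prove (12) for $\Pi y=0$, and then $\langle B_0q,y\rangle=-\sum_j\langle\psi_jq,y'-\kappa_jy\rangle$. By (4), $\psi_j^2/\bar T\le(2-\sqrt2+o(1))|\psi_j|$. Since $c_p(2-\sqrt2)<1.47$, the Cauchy–Schwarz inequality gives (12).

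The first bound in (13) follows from $|\psi_j|\le1/2$. For the second, normalize $|\psi_j|dx$ to a probability measure, and split $\int|\psi_j||y|^2dx$ into mean and variance. By (4), the means contribute $(1/3+o(1))\|\Pi y\|^2$ in total.

For the variance, use $|y(m)-y(\tilde m)|^2\le|m-\tilde m|\int\bar T|y'|^2dx$, with the integral taken over the support of $\psi_j$. If $\Phi$ is the distribution function of the measure, half the mean of $|m-\tilde m|$ equals

$$
\int\Phi(1-\Phi)\,dm=\tfrac12\int\eta\,dm+o(1)=\ln(1+\sqrt2)+o(1).
$$

The bound follows from $1.48/3<1/2$ and $1.48\sqrt2\ln(1+\sqrt2)<2$. ∎

Let $U_t=\mathcal LU$ denote the homogeneous linear part of (9), with $A,B$ replaced by $c_p\mathcal A,B_0$. It acts on $L^2$ states with $\int u\,dm=0$. States with $s\in\operatorname{ran}\Pi$ and $p=u=0$ are stationary; they represent shifts of the fronts.

### 5.2 Coupling of the fronts to sound waves

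Set

$$
\mathcal K=\mathcal A(1+\mathcal A)^{-1},\qquad g=\mathcal Ks,\qquad h=p+g,\qquad \mathcal N=\|g\|+\|p\|+\|u\| .
$$

By (11), $\mathcal N$ is uniformly equivalent to the $L^2$ norm modulo shifts. Also $c_p\mathcal A\varphi+p=(1+\mathcal A)h$. The weight $\mathcal K$ will make the system dissipative apart from $B_0$, much as an entropy does for a relaxation system [15].

We treat $B_0p$ as a feedback and replace its argument by a prescribed function $q$. For $\operatorname{Re}\lambda>0$ and $z=\lambda/\varepsilon$, consider

$$
zs=-(1+\mathcal A)h+B_0q+S_1,\qquad \lambda w=u'+S_2,\qquad \lambda u=-\bar TG'+S_3 .\tag{14}
$$

Here $q$ and $S=(S_1,S_2,S_3)$ are in $L^2$, and $\int S_3\,dm=0$. The resolvent equation of $\mathcal L$ is the case $q=p$.

**Lemma 3.** Every solution of (14) with $\varphi,u,G\in H^1$ satisfies

$$
\mathcal N\le CM^3(\|q\|_*+\|S\|).\tag{15}
$$

If $S=0$, it also satisfies

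$$
\|p\|_*\le0.96\,\|q\|_* .\tag{16}
$$

*Proof.* Note that $h=c_p\varphi-(1+\mathcal A)^{-1}s\in H^1$. Pair the first equation with $h$, and use $s=c_pw+c_vp$ and the other two equations. This gives

$$
\begin{aligned}
\operatorname{Re}z\Big(\langle\mathcal Ks,s\rangle+c_v\|p\|^2+c_p\!\int|u|^2dm\Big)&+\|h\|^2+|h|_{\mathcal A}^2+\frac{c_p\nu}{\varepsilon}\|u'\|^2\\
&=\operatorname{Re}\langle B_0q,h\rangle+O(\|S\|\mathcal N).
\end{aligned}\tag{17}
$$

*Proof of (15).* Put $\mathcal D=\|h\|_{H^1}+\|\nu u'\|+\|q\|_*+\|S\|$. By (12) and (17),

$$
\mathcal D^2\le C(\|q\|_*^2+\|S\|^2+\|S\|\mathcal N).
$$

The first equation of (14) bounds $\lambda s$ and $\lambda g$ in $H^{-1}$ by $C\mathcal D$.

Let $\partial_m^{-1}$ denote the primitive with zero mean in $m$, and put $\Psi=\partial_m^{-1}u$. If $\bar G$ is the mean of $G$ in $m$, then

$$
\lambda\Psi=\bar G-G+\partial_m^{-1}S_3,\qquad \|\Psi\|_{H^1}\le CM\mathcal N,\qquad \|\lambda\Psi\|\le CM(\mathcal N+\mathcal D).
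$$

Put $\tilde g=g-\psi_1\langle g,1\rangle/\langle\psi_1,1\rangle$. Then $\langle\tilde g,1\rangle=0$ and $\langle g,\tilde g\rangle=\|g\|^2$. Also $\|\tilde g\|\le CM^{1/2}\mathcal N$ and $\|\lambda\tilde g\|_{H^{-1}}\le CM^{1/2}\mathcal D$. Since $g=h-\nu u'-G$,

$$
\|g\|^2\le|\langle h-\nu u'-\partial_m^{-1}S_3,\tilde g\rangle|+|\langle\Psi,\lambda\tilde g\rangle|\le CM^{3/2}\mathcal N\mathcal D .
$$

Next, $u'=\lambda s/c_p+\lambda(g-h)/\gamma-S_2$. In the term containing $h$ we move $\lambda$ onto $\Psi$, and obtain

$$
\int|u|^2dm=-\langle u',\Psi\rangle\le CM\mathcal D(\mathcal N+\mathcal D).
$$

With $\|p\|\le\|h\|+\|g\|$ this gives $\mathcal N\le CM^{3/2}\mathcal D$. The bound on $\mathcal D^2$ now yields (15).

*Proof of (16).* By (15) and scaling we may take $\|q\|_*=1$. Since $(1+\nu\lambda)p=G+\nu\lambda\varphi$, both $p$ and $g$ are in $H^1$. From (17) and $\nu\varepsilon\le8/15$ we get

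$$
|h|_{\mathcal A}\le1,\qquad \|h\|^2+\tfrac{75}{16}\|\nu u'\|^2\le\tfrac14 .
$$

Hence $\|h\|\le0.5$, $\|\nu u'\|\le0.24$ and $\|h\|+\|\nu u'\|\le0.56$.

Write $X=\|g\|$. If $X\le0.6$, then (13) gives $\|p\|_*\le1.1\sqrt3/2<0.96$. Assume therefore that $X>0.6$.

By (12), $B_0q=\mathcal A^{1/2}y_0$ with $\|y_0\|\le1$. Put $\tilde s=s-g$. Then

$$
z\tilde s=-h+(1+\mathcal A)^{-1}B_0q,\qquad zg=-\mathcal Ah+\mathcal KB_0q .
$$

The spectral theorem gives

$$
\|z\tilde s\|\le1,\qquad |z\tilde s|_{\mathcal A}\le2,\qquad |z|X^2\le2|g|_{\mathcal A}.\tag{18}
$$

We have $w=g-0.6h+0.4\tilde s$ and $G=h-g-\nu\lambda w$. Therefore

$$
(1+\nu\lambda)g=(1+0.6\nu\lambda)h-G-0.4\,\nu\varepsilon\,z\tilde s .
$$

Because $\operatorname{Re}\lambda>0$, it follows that $|g|_{\mathcal A}\le1.43+|G|_{\mathcal A}$.

The last two equations of (14) give $\|G'\|_T^2=\lambda^2\langle w,G\rangle$. Also $\|G\|\le X+0.56$ and $\|zw\|\le|z|(X+0.3)+0.4$. Using $\varepsilon\le1/50$ and $X>0.6$, we find

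$$
\|G'\|_T\le\varepsilon\left[|z|(X+0.43)+0.2\right]\le0.0344\,|z|X+0.004 .
$$

Now (11) and (18) imply

$$
|z|X^2\le4.204+2.4X+1.28\|G'\|_T\le4.21+2.4X+0.0441\,|z|X .
$$

Dividing by $X>0.6$ gives $|z|X\le10.2$, and so $\|G'\|_T\le0.36$.

Finally, $\Pi g=0$ gives $\|\Pi G\|\le0.56$. By (13), $\|G\|_*\le0.65$. Hence $\|p\|_*\le0.65+0.24\sqrt3/2<0.96$. ∎

**Lemma 4.** The operator $\mathcal L$ generates a semigroup, and

$$
\mathcal N(e^{t\mathcal L}U)\le CM^{12}(1+t)^{-1/2}\|U\|,\qquad \|e^{t\mathcal L}U\|\le CM^{12}(1+t)\|U\| .\tag{19}
$$

*Proof.* Use the norm $\|w\|^2+c_v\|\varphi\|^2+\int|u|^2dm$. By (12) and (13), $\mathcal L-C$ is dissipative. For large real $\lambda$, eliminating $w$ from the resolvent equation leaves a coercive problem for $(u,\varphi)\in H^1\times H^1$. The Lumer–Phillips theorem gives a semigroup bounded by $e^{Ct}$. The same holds when $B_0$ is omitted.

With $B_0$ omitted, (15) bounds $\mathcal N$, and $z\Pi s=-\Pi p+\Pi S_1$ bounds the rest of the solution. These bounds are locally uniform in $\operatorname{Re}\lambda>0$. By continuation, the resolvent exists in that whole half-plane.

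Now take a solution of (14) with $q=p$. Subtract the solution with $q=0$ and the same $S$, and apply (16) to the difference. This gives

$$
\|p\|_*\le CM^3\|S\|+0.96\|p\|_* .
$$

Then (15) gives $\mathcal N\le R\|S\|$, with $R=CM^6$. By continuation again, the resolvent of $\mathcal L$ exists for $\operatorname{Re}\lambda>0$.

We finish with the Plancherel argument behind the Gearhart–Prüss theorem [16]. Let $Z(t)$ be the semigroup on the quotient by shifts. Laplace transformation of $\min(t,1)Z(t)U$ gives

$$
\int_0^\infty\|Z(t)U\|^2dt\le CR^2\|U\|^2 .
$$

Together with $\|Z(t)\|\le C$ for $t\le1$, this yields $\|Z(t)\|\le CR$ for all $t$. Consequently

$$
t\|Z(t)U\|^2\le\int_0^t\|Z(t-t')\|^2\|Z(t')U\|^2dt'\le CR^4\|U\|^2 .
$$

This is the first bound in (19). The second follows from $\Pi s_t=-\varepsilon\Pi p$. ∎

### 5.3 Control of derivatives

The nonlinear terms in (9) contain derivatives. We control them by compensating functionals [14], used in the manner of [17].

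**Lemma 5.** There is $c_0>0$, independent of $M$ and Pr, such that if $\|U\|_{H^2}\le c_0$ on $[t_1,t]$, then

$$
\|U(t)\|_{H^2}\le Ce^{-c(t-t_1)}\|U(t_1)\|_{H^2}+C\sup_{[t_1,t]}\|U\|+CM^{1/2}\beta .\tag{20}
$$

*Proof.* In this proof integrals are taken in $m$. Define

$$
\varrho=\ln(v/\bar T),\quad Q=T_m/v-\bar T',\quad a=(\varrho_m/\bar T)_m,\quad b=(u_m/v)_m,\quad \varpi=P\bar T/v .
$$

Then $\|a\|+\|b\|+\|Q_m\|+\|U\|$ is equivalent to $\|U\|_{H^2}$. Put

$$
\Sigma=\|U\|_{H^2}+\|Q_{mm}\|+\sqrt\nu\|b_m\|,\qquad \vartheta=\|U\|_{H^1}+\|Q_m\|+\|U\|_{H^2}^2+\|r\|_{H^1}.
$$

The identity $P_m=Q-P\varrho_m-(P-1)\bar T'$ gives

$$
P_{mm}=Q_m-P\bar Ta+\left[(P-1)(\bar T'^2-\partial_m\bar T')-Q\bar T'-P_m\varrho_m\right].
$$

The bracket is $O(\vartheta)$ in $H^1$. Differentiating (2), we obtain, with remainders measured in $L^2$,

$$
\begin{aligned}
a_t&=(b/\bar T)_m,\\
b_t&=(\nu b_m/v+\varpi a-Q_m/v)_m+O(\vartheta),\\
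c_vQ_t&=\varepsilon Q_{mm}/v-Pb+O(\vartheta).
\end{aligned}
$$

Consider the functionals

$$
E_0=\frac12\int\Big(\varpi a^2+\frac{b^2}{\bar T}+\frac{c_vQ_m^2}{\bar T^2}\Big),\qquad E_1=c_v\int Qb,\qquad E_2=\int\frac{b\varrho_m}{\bar T}.
$$

In $\dot E_0$ the terms coupling $a$ and $b$ cancel exactly. The coefficient of $bQ_{mm}$ is $P/\bar T^2-1/(\bar Tv)$, which is $O(\|U\|_{H^2})$ pointwise. We also use $\|\varpi_t\|_\infty\le C(\Sigma+\vartheta)$ and $\|b\|^2\le C\vartheta\|b_m\|$. With $\mathcal E=C\vartheta(\Sigma+\vartheta)$, integration by parts gives

$$
\begin{aligned}
\dot E_0&\le-c\|Q_{mm}\|^2-c\nu\|b_m\|^2+\mathcal E,\\
\dot E_1&\le-c\|b\|^2+C\|Q_{mm}\|^2+\mathcal E,\\
\dot E_2&\le-c\|a\|^2+C\|b\|^2+C\nu\|b_m\|^2+\mathcal E .
\end{aligned}
$$

Also $d\|U\|^2/dt\le\mathcal E$. Choose constants $0<e_2\ll e_1\ll1$. Then $E=E_0+e_1E_1+e_2E_2+\|U\|^2$ is equivalent to $\|U\|_{H^2}^2$, and

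$$
\dot E\le-c\Sigma^2+C\vartheta^2 .
$$

By interpolation, including $\|Q_m\|^2\le\|Q\|\|Q_{mm}\|$, we can bound $\vartheta$ by an arbitrarily small multiple of $\Sigma$ plus $C(\|U\|+\|r\|_{H^1})$, provided $c_0$ is small. Gronwall's inequality and Lemma 1 give (20). ∎

### 5.4 Motion of the fronts

We freeze the reference array on windows $[t_k,t_{k+1}]$, where $t_k=k\tau$ and $\tau=M^{28}$.

Suppose that at $t_k$ we have an array $\mathbf m^k$ with $\ell\ge K\ln M-1$ and $d_k=\|U[\mathbf m^k]\|_{H^2}\le M^{-K}$. Put $\delta_k=d_k+\beta_k$. Let $\mathcal R$ denote any quantity bounded by $M^C\delta_k(\delta_k+e^{-c\ell})$.

*Step 1: one window.* Let $\mathcal U$ be the running supremum of $\|U\|_{H^2}$ in the window. Duhamel's formula, (10), (19) and (20) give

$$
\mathcal U\le M^C(\delta_k+\mathcal U^2+e^{-c\ell}\mathcal U).
$$

For large $K$, continuity yields $\mathcal U\le M^C\delta_k$, so the solution exists throughout the window. There $U_t-\mathcal LU$ equals the source $\varepsilon r$ in the $s$ equation plus a term $\mathcal R$ in $L^2$.

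On the final interval $[t_{k+1}-M,t_{k+1}]$, (19) gives

$$
\mathcal N\le CM^{-2}d_k+M^C\beta_k+\mathcal R .
$$

On that interval $\Pi s$ varies by at most $CM$ times this bound.

Define $\mathbf m^{k+1}=\mathbf m^k+\Delta\mathbf m$ by $\Pi s(t_{k+1})=-c_p\sum_j\Delta m_j\psi_j$. Then $|\Delta\mathbf m|\le M^C\delta_k$. Since $\partial\ln\bar T/\partial m_j=-\psi_j+O(e^{-c\ell})$, changing the reference array adds $\sum_j\Delta m_j\psi_j+\mathcal R$ to both $w$ and $\varphi$. This removes the shift component. On the final interval, therefore,

$$
\|U[\mathbf m^{k+1}]\|\le CM^{-1}d_k+M^C\beta_k+\mathcal R .
$$

Applying (20) there, with the new array, gives

$$
d_{k+1}\le\tfrac12d_k+M^C\beta_k .
$$

Since $\beta_k\le CM^{-\sqrt2K}$, this preserves $d_{k+1}\le M^{-K}$ for large $K$. The construction continues while $\ell\ge K\ln M-1$. Because $\beta_{k+1}/\beta_k=1+o(1)$,

$$
\delta_k\le2^{-k}d_0+M^C\beta_k .\tag{21}
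$$

*Step 2: the drag.* Again let $\Psi=\partial_m^{-1}u$, and define

$$
I_j=\mathrm{Ep}\,\langle s,\psi_j\rangle+\nu\langle w,\psi_j\rangle-\langle\Psi,\psi_j\rangle .
$$

The equations give

$$
\mathrm{Ep}\,\langle s_t,\psi_j\rangle=\langle r-p,\psi_j\rangle+\mathcal R,\qquad p=\bar G-\Psi_t+\nu w_t+\mathcal R .
$$

In (5) we may replace $\bar T'$ on $J_j$ by $\psi_j$, at a cost $\mathcal R$. Hence

$$
\dot I_j=-(\alpha_j-\alpha_{j-1})-\sqrt2\,\sigma_j\bar G+\mathcal R .\tag{22}
$$

Changing the reference array at $t_{k+1}$ increases $I_j$ by

$$
(c_p\mathrm{Ep}+\nu)\|\psi_j\|^2\Delta m_j+\mathcal R=D\,\Delta m_j+\mathcal R .
$$

Define corrected positions $\tilde m_j^k=m_j^k-I_j(t_k)/D$, with $I_j$ computed from $\mathbf m^k$. Integrating (22) gives

$$
D(\tilde m_j^{k+1}-\tilde m_j^k)=\tau(\alpha_j-\alpha_{j-1})+\sqrt2\,\sigma_j\int_{t_k}^{t_{k+1}}\bar G\,dt+\mathcal R .
$$

By Lemma 1 and conservation of volume, every $\mathbf m^k$ lies within $CM^{1/2}d_k$ of one fixed hyperplane $\sum_j\sigma_jm_j=\text{const}$. Let $\hat{\mathbf m}^k$ be the orthogonal projection of $\tilde{\mathbf m}^k$ onto it. The projection eliminates $\bar G$ and leaves

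$$
D(\hat m_j^{k+1}-\hat m_j^k)=\tau\left(\alpha_j-\alpha_{j-1}+\sigma_j\Lambda\right)+\mathcal R,\qquad |\hat{\mathbf m}^k-\mathbf m^k|\le M^Cd_k .\tag{23}
$$

*Step 3: the curve.* By (21), for large $K$ the error vector in (23) splits into two parts parallel to the hyperplane. They have sizes at most $M^{-2}\beta_k$ and $M^{-2}2^{-k}d_0$. Add to $\hat{\mathbf m}^k$ the sum of the second parts over all windows from $k$ onward, divided by $D$. This removes those parts from (23).

Let $\mathbf m(t)$ interpolate the resulting points linearly. On window $k$ it lies within $M^C\delta_k\le M^{-2}$ of $\mathbf m^k$. The $\alpha_i$ therefore change by a relative amount $O(M^{-2})$, and (7) follows. Step 1 and (21) give (6).

If the construction stops, the curve has already reached $\ell=K\ln M$, and we let $t_e$ be the first such time. This completes the proof of Theorem 1. ∎

## 6. Discussion and concluding remarks

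We have shown that wide planar clouds survive for an exponentially long time in the full gas equations (2). The cause is the weak overlap of their fronts, as the reduced theories [9–11] predict. Sound waves do not destabilize the fronts in the range (3), even at $\mathrm{Pr}=0$.

The balance observed in [6] has a natural place in this description. When inertia is negligible, $P-\nu u_x$ is uniform, so the viscous force must match the pressure gradient. The associated pressure variation $\nu u_x$ changes the heating rate by $-\nu u_x$. This competes with the enthalpy term $c_p\mathrm{Ep}\,u_x$, and the two appear as the two terms of $D$. Their ratio is $16\,\mathrm{Pr}/(75\,\mathrm{Ep}^2)$, or $2.1\times10^{-5}$ for the parameters of [6]. Thus the balance can be very accurate while having almost no effect on the lifetime.

The published numbers allow a check, which is not part of the proof. Let $\theta=T-T_c$ at the center of a cloud, so that $\theta^2\simeq\alpha_1$. Identify $\Lambda$ with $\sqrt2(P-1)$, as (22) suggests. The front law then gives

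$$
\dot\theta\simeq\sqrt2\,T_c\,\theta\left[\theta^2-\sqrt2(P-1)\right]/D .
$$

For the cloud LS1 of [6], the fit reported there gives a peak density of $3.21$ at $t=1.6\times10^5$, so $\theta\simeq0.0186$. The reported pressure near that time is $P\simeq1.0000425$. The formula then predicts a logarithmic decay rate of $6.0\times10^{-8}$ for the peak density, with no adjustable parameter. The fit in [6] gives $6.3\times10^{-8}$. The two agree within the rounding of the published values, and setting $\nu=0$ changes none of the digits shown.

The theorems have limits. They include the values of Ep and Pr used in [6], but $K$ and $M_0$ are not computed, so they do not certify a particular simulated cloud. They concern data near an array of fronts, and they stop before the final collapse of a cloud. They are proved for the cubic heating-cooling function and for $\mathrm{Pr}\le\mathrm{Ep}^2$.

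They are also planar. In two and three dimensions curvature drives the fronts [18], and viscosity regulates the flows that disrupt and merge clouds [7]. Extending the feedback estimate (16) to curved fronts would be the next step toward a lifetime law there.
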